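\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Equivariant Quantization for Locally Compact Groups}
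\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of the Koszul--Dolbeault complex, we show that Rieffel's quantization of a smooth algebra preserves the bivariant $K$-theory and the periodic cyclic homology of its crossed products by an arbitrary locally compact group of symmetries. For $C^*$-algebras, the $K$-theory of $L^1$ crossed products is preserved, while that of full crossed products need not be.
\end{abstract}
\maketitle

\section{Introduction}
Fix a real skew-symmetric $n\times n$ matrix $J$. If $\R^n$ acts by $\alpha$ on a $C^*$-algebra or a Fr\'echet algebra $A$, Rieffel's deformation $A_J$ \cite{R1} is obtained by giving the smooth vectors the product
\begin{equation}\label{eq:star}
a\times_J b=\iint \alpha_{Ju}(a)\,\alpha_v(b)\,e^{2\pi i u\cdot v}\,du\,dv .
\end{equation}
Suppose that a locally compact group $G$ acts on $A$ by $\beta$, and on $\R^n$ by a continuous representation $\rho$, in such a way that\footnote{The second condition is written as $\rho_g^tJ\rho_g=J$ in \cite{TY}. The two forms agree for orthogonal $\rho$. In general $\beta_g$ carries $\times_J$ to $\times_{\rho_gJ\rho_g^t}$, so \eqref{eq:action} is the form needed. We impose no condition on $\det\rho_g$.}
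\begin{equation}\label{eq:action}
\beta_g\alpha_x=\alpha_{\rho_gx}\beta_g,\qquad \rho_gJ\rho_g^t=J,\qquad g\in G,\ x\in\R^n .
\end{equation}
Then $G$ also acts on $A_J$, and one can compare the crossed products before and after quantization.

Rieffel \cite{R2} showed that $A$ and $A_J$ have the same $K$-theory, and Tang and Yao \cite{TY} extended this to $C^*$-crossed products by compact groups. For smooth algebras, invariance of periodic cyclic theory was obtained by Neshveyev \cite{Ne} when $G$ is trivial and by Chakraborty, Tang and Yao \cite{CTY} when $G$ is finite. The arguments of \cite{TY,CTY} use a Thom isomorphism built from a $G$-invariant Euclidean metric on $\R^n$. For noncompact groups there are general invariance theorems for cocycle deformations \cite{ELPW,BNS,BE}, but they assume the Baum--Connes conjecture with suitable coefficients. The following basic system lies outside the scope of these methods.

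\begin{example}\label{ex:torus}
Let $\R^{2m}$ act on $C^\infty(\T^{2m})$ by translations, and let $J$ be a multiple of the standard symplectic matrix. The group $G=Sp_{2m}(\Z)$ acts on the torus, and \eqref{eq:action} holds. It preserves no metric on $\R^{2m}$. For $m\geq2$ it has property (T), and the Baum--Connes conjecture with coefficients is not known for it.
\end{example}

In this paper we remove the compactness assumption altogether. Write $\jb{x}=(1+|x|^2)^{1/2}$. A \emph{smooth system} is a Fr\'echet algebra $A$, with increasing seminorms $\|\cdot\|_k$, together with actions $\alpha,\beta$ by continuous automorphisms satisfying \eqref{eq:action}. We require that the orbits of $\alpha$ are smooth, that those of $\beta$ are continuous, and that there is an integer $r\geq 0$ such that for every $k$ there are $C,l$ with
\begin{equation}\label{eq:growth}
\|\alpha_x(a)\|_k\leq C\jb{x}^r\|a\|_l .
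\end{equation}
For instance, the $\alpha$-smooth vectors of a $C^*$-algebra with strongly continuous actions satisfying \eqref{eq:action} form a smooth system with $r=0$. If $A$ is a smooth system, then so is $A_J=(A,\times_J)$; moreover $(A_J)_{-J}=A$, and $A_J=A$ when $\alpha$ is trivial \cite{R1,LW}.

We write $A\rtimes G$ for either of the following convolution algebras.
\begin{itemize}
\item[(C)] The integrable functions $G\to A$ with compact support. For discrete $G$ this is the algebraic crossed product.
\item[(S)] The measurable functions with $\int\sigma(g)^k\|f(g)\|_k\,dg<\infty$ for all $k$. Here $\sigma$ is any continuous submultiplicative function on $G$ with $\sigma(g)\geq\|\rho_g^{\pm1}\|$. In this case we only admit systems with estimates $\|\beta_g(a)\|_k\leq C\sigma(g)^l\|a\|_l$, where $C,l$ depend on $k$. These are automatic for the smooth vectors of a $C^*$-algebra.
\end{itemize}
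Let $kk$ denote the bivariant $K$-theory of Cuntz and Thom \cite{CT}, stabilized by the trace class operators $\cL^1$. In case (C) we use its bornological form \cite{CMR}. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $G$ be any locally compact group. For every smooth system $A$ there is an invertible element
\[
\tau_{A,J}\in kk(A_J\rtimes G,\,A\rtimes G).
\]
These elements form the only family that is natural in $A$ and equals the identity when $\alpha$ is trivial. In particular, $A_J\rtimes G$ and $A\rtimes G$ have the same $K$-theory $kk_\bullet(\C,\cdot)$, the same periodic cyclic homology and the same periodic cyclic cohomology.
\end{theorem}

For $C^*$-algebras and ordinary $K$-theory, we can dispense with both the smooth vectors and the weight. Recall from \cite{La} that an unconditional completion $\cA(G)$ is a Banach algebra completion of $C_c(G)$ whose norm is monotone in $|f|$, and that $\cA(G,A)$ is the completion of $C_c(G,A)$ in the norm $\|\,g\mapsto\|f(g)\|\,\|_{\cA(G)}$.

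\begin{theorem}\label{thm:L1}
Let $G$ be any second countable locally compact group, and let $A$ be a $C^*$-algebra with strongly continuous actions satisfying \eqref{eq:action}. Then
\[
K_\bullet(L^1(G,A_J))\cong K_\bullet(L^1(G,A)),\qquad\bullet=0,1,
\]
and the same holds for every unconditional completion.
\end{theorem}

For compact $G$, the algebra $L^1(G,A)$ has the $K$-theory of the $C^*$-crossed product, so we recover the theorem of \cite{TY}. For general $G$ one cannot pass to the enveloping $C^*$-algebras, as we show in Section \ref{sec:full}. We do not settle the case of reduced $C^*$-crossed products; see Remark \ref{rem:red}.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In place of an invariant Dirac operator, which need not exist, we use an invariant complex with a contraction that is not invariant. The complex is the one studied by Bismut \cite{Bi}, and the use of such a contraction is in the spirit of Lafforgue \cite{La}. The idea of deforming $\alpha$ to the trivial action goes back to Fack and Skandalis \cite{FS}. Theorem \ref{thm:L1} is derived in Section \ref{sec:L1} from results of Kasparov and Lafforgue. Section \ref{sec:ex} treats noncommutative tori and $\theta$-deformations, and extends the cyclic homology theorem of \cite{CTY} to the algebras $C^\infty(G,A)$ for compact Lie groups.

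\section{Proof of the main theorem}\label{sec:proof}
All linear and bilinear maps below are understood to be bounded. Fr\'echet spaces carry the precompact bornology, so for them bounded means continuous and $\hot$ is the projective tensor product. In case (S) only Fr\'echet algebras occur. In case (C), $A\rtimes G$ is the inductive limit of the spaces $L^1(K,A)$ over compact $K\subset G$. In both cases $(A\hot D)\rtimes G=(A\rtimes G)\hot D$ for a Banach algebra $D$ with trivial action.

We write $B[0,1]$ for the smooth $B$-valued functions whose derivatives all vanish at the endpoints. The subalgebras $B[0,1)$ and $B(0,1)$ consist of those vanishing at the omitted endpoints. We use the following facts about the additive category $kk$ \cite{CT,CMR}.
\begin{itemize}
\item Homomorphisms define morphisms, diffotopic homomorphisms define the same morphism, and $\cdot\hot D$ is a functor on $kk$.
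\item A linearly split extension of $B$ by $I(0,1)$ has a class in $kk(B,I)$. It is natural for morphisms of extensions, and we normalize it so that $B[0,1)\to B$ has class $1$. Split extensions are direct sums in $kk$.
\item The map $B\to B\hot\cL^1$ given by a rank one projection is invertible.
\end{itemize}
Periodic cyclic homology and cohomology are diffotopy invariant, $\cL^1$-stable and satisfy excision, so they factor through $kk$ \cite{Cu,Me}. The proof has three steps.

\bigskip
\noindent{\bf Step I.} We attach an index class to a complex on which an algebra acts modulo an ideal.

A \emph{pair} $(R,I)$ is an injective homomorphism $I\to R$ such that multiplication restricts to bounded maps $R\times I\to I$ and $I\times R\to I$. The image need not be closed. When we say that a map takes values in $I$, we mean that it is bounded into $I$.

A \emph{path} from $B$ to $(R,I)$ is a linear map $\psi:B\to R[0,1]$ such that $\psi(a)\psi(b)-\psi(ab)$ takes values in $I(0,1)$. The embedding
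\[
I(0,1)\oplus B\longrightarrow R[0,1]\oplus B,\qquad (f,b)\mapsto(f+\psi(b),b),
\]
then makes its domain an extension of $B$ by $I(0,1)$. We denote the class of this extension by $[\psi]\in kk(B,I)$. It has three properties.
\begin{itemize}
\item[(a)] It is natural in $B$ and in $(R,I)$. Hence it is unchanged by a diffotopy of paths, that is, by a path to $(R[0,1],I[0,1])$.
\item[(b)] Two paths whose difference takes values in $I(0,1)$ give isomorphic extensions, and so have the same class.
\item[(c)] If $\nu\in\C[0,1]$ has $\nu(0)=1$ and $\nu(1)=0$, the path $\nu\cdot\id$ from $B$ to $(B,B)$ has class $1$, since its extension is $B[0,1)$.
\end{itemize}

\begin{lemma}[{\cite[\S2.3]{CT}}]\label{lem:square}
If $(R,I)$ is a pair and the product of $R$ takes values in $I$, then $I\to R$ is invertible in $kk$.
\end{lemma}
\begin{proof}
The map $\nu\cdot\id$ is a path from $R$ to $(R,I)$. Its class is a two-sided inverse, by (c) and naturality for $(I,I)\to(R,I)\to(R,R)$.
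\end{proof}

\begin{prop}\label{prop:index}
Let $(R,I)$ be a pair and $\phi:B\to R$ a homomorphism. Let $\pi_\pm,d,h,\Pi$ be multipliers of $R$ that restrict to multipliers of $I$. Assume that:
\begin{itemize}
\item $\pi_\pm$ are complementary idempotents commuting with $\phi(B)$, and $d,h$ are odd for the resulting grading;
\item $\Pi=\pi_+\Pi\pi_+$ is an idempotent that multiplies $R$ into $I$ on either side, and
\begin{equation}\label{eq:hodge}
d^2=h^2=0,\qquad dh+hd=1-\Pi,\qquad d\Pi=\Pi d=h\Pi=\Pi h=0;
\end{equation}
\item $b\mapsto[d,\phi(b)]$ takes values in $I$.
\end{itemize}
Then there is a class $\ind(\phi)\in kk(B,I)$, natural in all these data. If $[d,\phi(B)]=0$, then $\Pi\phi\Pi:B\to I$ is a homomorphism and $\ind(\phi)$ is its class.
\end{prop}

Nothing is assumed about $[h,\phi(b)]$. This is what will allow $G$ to be noncompact.

\begin{proof}
Put $p=dh$, $q=hd$, $F=d+h$ and $\phi^\pm=\pi_\pm\phi$. By \eqref{eq:hodge}, $p,\Pi,q$ are orthogonal idempotents with sum $1$, and
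\[
F^2=1-\Pi,\qquad pF=Fq=d=pdq,\qquad qF=Fp=h .
\]
Since $\Pi\pi_-=0$, the map $\phi'=F\phi^-F$ is a homomorphism. Write $\equiv$ for equality up to a map with values in $I$. Moving $d$ past $\phi$ gives
\begin{equation}\label{eq:triangle}
\begin{aligned}
q\phi^+p&=hd\phi^+dh\equiv0,\qquad & p\phi'p&=d\phi^-h\equiv p\phi^+p,\\
p\phi'q&=d\phi^-d\equiv0, & q\phi'q&=h\phi^-d\equiv q\phi^+q .
\end{aligned}
\end{equation}
Modulo $I$ we have $p+q=1$. For this decomposition $\phi^+$ is upper triangular, $\phi'$ is lower triangular, and both have the diagonal
\[
\phi^0=p\phi^+p+q\phi^+q .
\]
Choose smooth functions $\lambda,\nu,\mu$ on $[0,1]$ as follows: $\lambda$ goes from $1$ to $0$ inside $(0,\frac13)$, $\nu$ goes from $1$ to $0$ inside $(\frac13,\frac23)$, and $\mu$ goes from $0$ to $1$ inside $(\frac23,1)$. Each is constant before and after its transition. Set
\[
\psi=\phi^0+\lambda^2(\phi^+-\phi^0)+\mu(\phi'-\phi^0).
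\]
A triangular $2\times2$ homomorphism stays multiplicative when its corner is multiplied by a scalar. As $\lambda\mu=0$, it follows that $\psi$ is multiplicative modulo $I$. Near the endpoints it equals $\phi^+$ or $\phi'$, which are exactly multiplicative. So $\psi$ is a path, and we define $\ind(\phi)=[\psi]$. Naturality follows from (a).

Now assume $[d,\phi(B)]=0$. Then \eqref{eq:triangle} consists of equalities, and also $q\phi\Pi=\Pi\phi p=0$. Thus $\phi^+$ is exactly upper triangular for $(p,\Pi,q)$. Its diagonal parts $\phi^0$ and $\vartheta=\Pi\phi\Pi$ are therefore orthogonal homomorphisms. For $0\le s\le1$ put
\[
\psi^s=\phi^0+\nu\vartheta+s\lambda(p\phi\Pi+\Pi\phi q)+s^2\lambda^2\,p\phi^+q+s\mu(\phi'-\phi^0).
\]
On the first and last thirds of the interval, $\psi^s$ is exactly multiplicative by triangularity. On the middle third its defect is $(\nu^2-\nu)\vartheta(ab)$. After reparametrizing $s$, this is a diffotopy of paths. The difference $\psi^1-\psi$ takes values in $I(0,1)$, so (a) and (b) give $[\psi]=[\phi^0+\nu\vartheta]$.

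Finally, consider the path $b\mapsto(b,\nu b)$ to $(B\oplus B,0\oplus B)$. Projecting to the second summand and using (c), we see that it has class $1$. Its image under $(b,b')\mapsto\phi^0(b)+\vartheta(b')$ is $\phi^0+\nu\vartheta$. Hence $[\psi]$ is the class of $\vartheta$.
\end{proof}

\medskip
\noindent{\bf Step II.} We construct $\tau_{A,J}$ by applying Proposition \ref{prop:index} to a complex on $\C^n$.

Let $\Lambda$ be the exterior algebra on $dz_j,d\bar z_j$ $(1\le j\le n)$, with the monomials as an orthonormal basis. Give $d\bar z_j$ degree $1$ and $dz_j$ degree $-1$, so that $\Lambda=\bigoplus_{|i|\le n}\Lambda^i$. Let $\pi_\pm$ be the parity projections. Write $\epsilon_j$ for exterior multiplication by $d\bar z_j$ and $\iota_j$ for contraction with $\partial/\partial z_j$. On the Schwartz forms $\cS(\C^n)\otimes\Lambda$ consider
\[
d=\sum_j\Big(\epsilon_j\frac{\partial}{\partial\bar z_j}+z_j\iota_j\Big).
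\]
This is $\bar\partial$ plus contraction with the holomorphic Euler field. It has degree $1$, satisfies $d^2=0$, and commutes with every invertible complex linear map. In particular it commutes with the push-forward $U_g$ of forms by $\rho_g$. On $L^2(\C^n)\otimes\Lambda$, the operators $U_g$ and $U_g^*$ are strongly continuous in $g$, with norms bounded by a polynomial in $\|\rho_g^{\pm1}\|$.

Let $W=T^*\C^n=\R^{4n}$, with coordinates $w=(x,y,\xi,\eta)$ and $z=x+iy$. Let $\Op$ be the Weyl quantization, normalized by $\Op(\xi_j)=(2\pi i)^{-1}\partial/\partial x_j$ and likewise for $\eta_j$. A symbol $f$ has \emph{Shubin order} $m$ if $\partial^\kappa f=O(\jb{w}^{m-|\kappa|})$ for all $\kappa$. The symbol of $d$ is linear in $w$.

\begin{lemma}\label{lem:osc}
There are an operator $h$ of degree $-1$ and Shubin order $-1$, and an orthogonal projection $\Pi$ onto a line of Schwartz forms of degree $0$, such that \eqref{eq:hodge} holds and $\Pi U_g\Pi=\Pi$ for all $g$.
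\end{lemma}
\begin{proof}
The anticommutation relations give $\Delta:=dd^*+d^*d=H+T$, where
\[
H=\sum_j\Big(-\frac{\partial^2}{\partial z_j\partial\bar z_j}+|z_j|^2\Big),\qquad T=\sum_j(\epsilon_j\iota_j^*+\iota_j\epsilon_j^*).
\]
The lowest eigenvalue of the harmonic oscillator $H$ is $n$, and it is simple. The $j$th summand of $T$ has eigenvalues $-1,0,0,1$ on the exterior algebra of $dz_j,d\bar z_j$, with lowest eigenvector $1+dz_j\wedge d\bar z_j$. So $\ker\Delta$ is spanned by
\[
\omega=e^{-|z|^2}\prod_j(1+dz_j\wedge d\bar z_j).
\]
Let $\Pi$ be the projection onto $\C\omega$. After diagonalizing $T$, the operator $\Delta+\Pi$ is a direct sum of invertible, globally elliptic scalar operators of order $2$. Its inverse thus has Shubin order $-2$ \cite[\S25]{Sh}. It commutes with $d$ and $d^*$, so $h=d^*(\Delta+\Pi)^{-1}$ satisfies \eqref{eq:hodge}.

Let $\delta$ send a form to the value at $0$ of its component of bidegree $(0,0)$. Then $\delta d=0$, $\delta U_g=\delta$ and $\delta(\omega)=1$. Since $U_g\omega$ is closed, $U_g\omega=\Pi U_g\omega+dhU_g\omega$. Applying $\delta$ shows that $\Pi U_g\omega=\omega$.
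\end{proof}

We next introduce coefficients. Composition of operators corresponds to the Moyal product
\[
(f\#f')(w)=\iint f(w+\Omega u)f'(w+v)e^{2\pi iu\cdot v}\,du\,dv,\qquad
\Omega=\frac12\begin{pmatrix}0&1_{2n}\\-1_{2n}&0\end{pmatrix}.
\]
This oscillatory integral is defined, and associative, for $A$-valued functions whose derivatives all have a common order of polynomial growth \cite{LW}. Let $G$ act on $W$ by $\mathrm{diag}(\rho_g,\rho_g,\rho_g^{-t},\rho_g^{-t})$, which preserves $\Omega$. Define
\[
L:W\to\R^n,\qquad Lw=x-J\xi .
\]
By \eqref{eq:action}, $L$ is $G$-equivariant, and a matrix multiplication gives $L\Omega L^t=J$. Let $\cB^m$ be the Fr\'echet space of smooth $f:W\to A$ for which all the seminorms
\[
\sup_w\ \jb{w}^{-m}\,\big\|\alpha_{-Lw}(\partial^\kappa f(w))\big\|_k
\]
are finite. By \eqref{eq:growth}, all derivatives of such an $f$ are $O(\jb{w}^{m+r})$.

\begin{lemma}\label{lem:symbols}
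\begin{enumerate}
\item The product $\#:\cB^m\times\cB^{m'}\to\cB^{m+m'}$ is continuous.
\item The formula $\tilde a(w)=\alpha_{Lw}(a)$ defines a homomorphism $A_J\to\cB^0$.
\item For $m\leq-4n-r-2$, Weyl quantization defines a homomorphism $\Op:\cB^m\to A\hot\cL^1(L^2(\C^n))$.
\end{enumerate}
These maps are $G$-equivariant and natural in $A$.
\end{lemma}
\begin{proof}
(1) By the Leibniz rule it suffices to estimate $\alpha_{-Lw}((f\#f')(w))$. This is the oscillatory integral of
\[
\alpha_{-Lw}(f(w+\Omega u))\;\alpha_{-Lw}(f'(w+v)).
\]
Write $\alpha_{-Lw}=\alpha_{Lv}\alpha_{-L(w+v)}$ in the second factor, and similarly in the first. By \eqref{eq:growth} and Peetre's inequality, every seminorm of every $(u,v)$-derivative of the integrand is at most
\[
C\jb{w}^{m+m'}\jb{u}^{r+|m|}\jb{v}^{r+|m'|},
\]
where $C$ is a product of continuous seminorms of $f$ and $f'$. The exponents do not depend on the derivative. Integration by parts in $u$ and $v$ therefore gives the required bound.

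(2) The derivatives of $\tilde a$ are obtained by differentiating $a$ along $\alpha$, so $a\mapsto\tilde a$ is continuous into $\cB^0$. We use the substitution rule
\[
\iint\Psi(u,Lv)e^{2\pi iu\cdot v}\,du\,dv=\iint\Psi(L^tu',v')e^{2\pi iu'\cdot v'}\,du'\,dv'
\]
of \cite[Ch.~1]{R1}, which extends to polynomial growth by cutting off and passing to the limit. It gives $(\tilde a\#\tilde b)(w)=\alpha_{Lw}(a\times_{L\Omega L^t}b)=\alpha_{Lw}(a\times_Jb)$.

(3) Let $\mathcal D$ be the Fr\'echet space of functions $W\to A$ all of whose derivatives are $O(\jb{w}^{-4n-1})$. It is an algebra, by (1) for the trivial action. Choose a real $\chi\in C_c^\infty(W)$ with $\int\chi^2=1$. For $f\in\mathcal D$ and $v,\zeta\in W$ put
\[
\chi_{v,\zeta}(w)=\chi(w-v)e^{2\pi i\zeta\cdot w},\qquad c(v,\zeta)=\int f(w)\overline{\chi_{v,\zeta}(w)}\,dw .
\]
Then $f=\iint c(v,\zeta)\chi_{v,\zeta}\,dv\,d\zeta$, and integration by parts gives $\|c(v,\zeta)\|_k\le C\jb{v}^{-4n-1}\jb{\zeta}^{-4n-1}$. The operator $\Op(\chi_{v,\zeta})$ is the trace class operator $\Op(\chi)$ multiplied on both sides by unitaries. Hence
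\[
\Op(f)=\iint c(v,\zeta)\otimes\Op(\chi_{v,\zeta})\,dv\,d\zeta
\]
defines a continuous map $\mathcal D\to A\hot\cL^1$. On $A\otimes\cS(W)$ it equals $\id\otimes\Op$, which is multiplicative and equivariant. The derivatives of an element of $\cB^m$ are $O(\jb{w}^{-4n-2})$, so $\cB^m$ lies in the closure of $A\otimes\cS(W)$ in $\mathcal D$. This proves (3).

Equivariance in (1) and (2) follows from that of $\Omega$ and $L$. Naturality is clear from the formulas.
\end{proof}

The group $G$ acts diagonally on
\[
\bigoplus_{i,j}\cB^{m+i-j}\otimes\mathrm{Hom}(\Lambda^j,\Lambda^i).
\]
In each seminorm, the action on $W$ and $\Lambda$ costs at most a polynomial in $\|\rho_g^{\pm1}\|$. So the action is equicontinuous on compact sets, and in case (S) it satisfies the estimates required there. Let $\cE^m$ be the closed subspace of elements with continuous orbit. Then $\cE^m\#\cE^{m'}\subset\cE^{m+m'}$. Set
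\[
B=A_J\rtimes G,\qquad R=\cE^0\rtimes G,\qquad I=\cE^{-1}\rtimes G,\qquad \phi(f)(g)=\widetilde{f(g)}\otimes1_\Lambda .
\]

We check the hypotheses of Proposition \ref{prop:index}. A symbol of Shubin order $m$ has a continuous orbit in the scalar version of $\cB^m$, because linear vector fields preserve the Shubin order. So $\pi_\pm,d,h$ lie in the scalar version of $\cE^0$, and $\Pi$ lies in that of every $\cE^m$. By Lemma \ref{lem:symbols}(1) for the unitization of $A$, each of these symbols $S$ is a multiplier of $R$ and of $I$, through
\[
(Sf)(g)=S\#f(g),\qquad(fS)(g)=f(g)\#(g\cdot S).
\]
Moreover $\Pi$ multiplies $R$ into $I$. The symbols $\pi_\pm$ and $d$ are $G$-invariant. Thus $\pi_\pm$ commute with $\phi(B)$, and $[d,\phi(f)](g)=[d,\widetilde{f(g)}]$. The Moyal commutator with a linear function is a directional derivative. Hence $[d,\tilde a]$ has degree $1$ and entries in $\cB^0$, which means that it lies in $\cE^{-1}$. We obtain $\ind(\phi)\in kk(B,I)$.

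Fix $M\geq6n+r+2$. Lemma \ref{lem:square} applies to each pair $(\cE^{-m}\rtimes G,\cE^{-m-1}\rtimes G)$ with $m\ge1$. So the inclusion $j:\cE^{-M}\rtimes G\to I$ is invertible in $kk$. Lemma \ref{lem:symbols}(3) applies to all entries of $\cE^{-M}$, and $\Op$ intertwines the action of $G$ with $\beta\otimes\mathrm{Ad}\,U$. Therefore
\begin{equation}\label{eq:untwist}
\Phi:\cE^{-M}\rtimes G\to(A\rtimes G)\hot\cL^1,\qquad\Phi(f)(g)=\Op(f(g))\,U_g ,
\end{equation}
is a homomorphism, where $\cL^1$ now refers to $L^2(\C^n)\otimes\Lambda$. It is bounded by the estimate on $\|U_g\|$. Let $s:A\rtimes G\to(A\rtimes G)\hot\cL^1$ be the map $f\mapsto f\otimes\Pi$, and define
\[
\tau_{A,J}=s^{-1}\circ\Phi\circ j^{-1}\circ\ind(\phi)\in kk(A_J\rtimes G,A\rtimes G).
\]
Increasing $M$ does not change this class. It is therefore natural for all equivariant homomorphisms of smooth systems, including those between systems with different $r$.

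If $\alpha$ is trivial, then $\tilde a$ is constant and commutes with $d$. By Proposition \ref{prop:index}, $\ind(\phi)$ is then the class of $\Pi\phi\Pi$, which takes values in $\cE^{-M}\rtimes G$. By Lemma \ref{lem:osc},
\[
\Phi(\Pi\phi(f)\Pi)(g)=f(g)\otimes\Pi U_g\Pi=f(g)\otimes\Pi .
\]
So $\tau_{A,J}=1$ whenever $\alpha$ is trivial.

\bigskip
\noindent{\bf Step III.} We show that naturality and this normalization force $\tau_{A,J}$ to be invertible. We will scale $\alpha$ to the trivial action. To preserve \eqref{eq:growth} we can only take finitely many derivatives in the scaling parameter, so we need a stronger form of homotopy invariance. Let $\cZ=W^{2,1}[0,1]$ be the Banach algebra of functions with integrable second derivative. The next lemma is a case of the H\"older homotopy invariance in \cite{CMR}; we include the dyadic argument.

\begin{lemma}\label{lem:homotopy}
For every $B$ we have $\ev_0=\ev_1$ in $kk(\cZ\hot B,B)$.
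\end{lemma}
\begin{proof}
It suffices to treat $B=\C$. Let $S$ be a set of dyadic subintervals of $[0,1]$. Evaluation at the left and at the right endpoints gives two homomorphisms $\cZ\to\ell^\infty(S)$. Their difference takes values in $\ell^2(S)$, since $\cZ\subset C^1[0,1]$ and the squared lengths of all dyadic intervals sum to $2$. They are thus two splittings of one extension of $\cZ$ by $\ell^2(S)$, and their difference is a class in $kk(\cZ,\ell^2(S))$.

Embed $\ell^2(S)$ diagonally in the Hilbert--Schmidt algebra $\cL^2$. By Lemma \ref{lem:square} for $(\cL^2,\cL^1)$, a rank one projection identifies $\cL^2$ with $\C$ in $kk$, and all rank one projections give the same identification. We get a class $x_S\in kk(\cZ,\C)$. It is additive for disjoint unions and is not affected by relabelling the basis.

Let $D$ be the set of all dyadic intervals, and let $D_l$ and $D_r$ be the sets of their left and right halves. Inserting evaluation at the midpoints as a third splitting gives $x_D=x_{D_l}+x_{D_r}$. But $D=\{[0,1]\}\sqcup D_l\sqcup D_r$. Hence $\ev_0-\ev_1=x_{\{[0,1]\}}=0$.
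\end{proof}

\begin{prop}\label{prop:rigid}
Let $c_A\in kk(A\rtimes G,A\rtimes G)$ be natural in the smooth system $A$, and equal to $1$ when $\alpha$ is trivial. Then $c_A=1$ for all $A$.
\end{prop}
\begin{proof}
Let $\mathbf A=\cZ\hot A=W^{2,1}([0,1],A)$. Let $G$ act pointwise, and let $x\in\R^n$ act by $(x\cdot f)(t)=\alpha_{tx}(f(t))$. This action is smooth, with generators $t\partial_j$, where the $\partial_j$ generate $\alpha$. Two derivatives in $t$ produce at most two powers of $x$, so \eqref{eq:growth} holds with $r+2$. Thus $\mathbf A$ is a smooth system.

Write $A^0$ for $A$ with the trivial action of $\R^n$. Then $\ev_1:\mathbf A\to A$ and $\ev_0:\mathbf A\to A^0$ are morphisms of systems. On crossed products, naturality and Lemma \ref{lem:homotopy} give
\[
c_A\circ\ev_1=\ev_1\circ\, c_{\mathbf A}=\ev_0\circ\, c_{\mathbf A}=c_{A^0}\circ\ev_0=\ev_0=\ev_1 .
\]
The inclusion of the constant functions is $G$-equivariant, so $\ev_1:\mathbf A\rtimes G\to A\rtimes G$ has a right inverse. Hence $c_A=1$.
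\end{proof}

As $(A_J)_{-J}=A$, Proposition \ref{prop:rigid} applies to $c_A=\tau_{A,J}\circ\tau_{A_J,-J}$. Using it for $(A,J)$ and then for $(A_J,-J)$, we find
\[
\tau_{A,J}\circ\tau_{A_J,-J}=1,\qquad\tau_{A_J,-J}\circ\tau_{A,J}=1 .
\]
If $\tau'$ is another natural family with the same normalization, the proposition gives $\tau'_{A,J}\circ\tau_{A,J}^{-1}=1$. Theorem \ref{thm:main} is proved.\qed

\section{Integrable crossed products}\label{sec:L1}
We now prove Theorem \ref{thm:L1}, for an arbitrary unconditional completion $\cA(G)$. Let $\gamma$ be Kasparov's element for $GL_n(\R)$, and let $\gamma_\rho\in KK^G(\C,\C)$ be its pull-back by $\rho$. We use two known results.

The first is due to Kasparov \cite[\S5]{Ka}. Let $Q=\R^n\rtimes GL_n(\R)$ and $Y=T^*(Q/O(n))$. There are $\eta\in KK^Q(\C,C_0(Y))$ and $D\in KK^Q(C_0(Y),\C)$ with $\eta\circ D=1$ and $D\circ\eta=\gamma_Q$. Since $\R^n$ is amenable, $\gamma_Q$ is the pull-back of $\gamma$.

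The second is due to Lafforgue \cite{La}. For separable $G$-$C^*$-algebras, $B\mapsto K_\bullet(\cA(G,B))$ is a functor on $KK^G$. An element of $KK^G(\C,\C)$ acts on it as the identity under the following condition: there is a length function $\ell$ such that, for each $s>0$, the element is homotopic to $1$ through Banach Fredholm modules on which $g$ has norm at most $C_se^{s\ell(g)}$. The element $\gamma$ of $GL_n(\R)$ satisfies this condition. The length function and the homotopies can be pulled back along $\rho$, so $\gamma_\rho$ acts as the identity on $K_\bullet(\cA(G,B))$.

Assume first that $A$ is separable. Put $\widetilde G=\R^n\rtimes_\rho G$, and pull $\eta$ and $D$ back to $\widetilde G$. Let $\pi:Y\to Q/GL_n(\R)=\R^n$ be the projection, and let $A^0$ be $A$ with trivial $\R^n$-action. By \eqref{eq:action},
\[
\Theta:C_0(Y,A^0)\to C_0(Y,A),\qquad(\Theta f)(y)=\alpha_{\pi(y)}(f(y)),
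\]
is an isomorphism of $\widetilde G$-algebras for the diagonal actions. Set
\[
u=(1\otimes D)\circ\Theta^{-1}\circ(1\otimes\eta),\qquad v=(1\otimes D)\circ\Theta\circ(1\otimes\eta).
\]
Then $u\in KK^{\widetilde G}(A,A^0)$ and $v\in KK^{\widetilde G}(A^0,A)$, and both composites equal $1\otimes\gamma_\rho$.

We claim that $B\mapsto B_J$ induces a functor $KK^{\widetilde G}\to KK^G$. It is exact \cite[Ch.~7]{R1}. If $\R^n$ acts trivially on $C$, the definition of the deformed norm gives $(B\otimes C)_J=B_J\otimes C$ for the minimal tensor product. In particular deformation preserves homotopies. If $e$ is a full invariant projection in $M(B)$, then $(eBe)_J=eB_Je$. The ideal generated by this corner is invariant, and its deformation by $-J$ is an ideal of $B$ containing $eBe$. So the corner is full, and the functor is stable. The claim now follows from the universal property of $KK^{\widetilde G}$ \cite{Th}.

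The uniqueness in the universal property of $KK^G$, applied to $C\mapsto(A\otimes C)_J=A_J\otimes C$, shows that $1_A\otimes\gamma_\rho$ is sent to $1_{A_J}\otimes\gamma_\rho$. Since $(A^0)_J=A$, we obtain
\begin{equation}\label{eq:gamma}
\begin{gathered}
u_J\in KK^G(A_J,A),\qquad v_J\in KK^G(A,A_J),\\
v_J\circ u_J=1_{A_J}\otimes\gamma_\rho,\qquad u_J\circ v_J=1_A\otimes\gamma_\rho .
\end{gathered}
\end{equation}
These induce mutually inverse maps between $K_\bullet(\cA(G,A_J))$ and $K_\bullet(\cA(G,A))$, natural in $A$.

For general $A$ we pass to a limit, as in \cite{TY}. The algebra $A$ is the directed union of its separable invariant subalgebras. Both deformation and $\cA(G,\cdot)$ preserve isometric inclusions and dense directed unions. Continuity of $K$-theory finishes the proof.\qed

\section{Examples}\label{sec:ex}
\subsection{Noncommutative tori}
Let $\Gamma$ be any subgroup of $GL_n(\Z)$ with $gJg^t=J$ for all $g\in\Gamma$. The deformation of $C^\infty(\T^n)$ is the smooth noncommutative torus $C^\infty(\T^n_J)$. Theorem \ref{thm:main} gives a $kk$-equivalence of the algebraic crossed products, and hence
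\[
HP_\bullet(C^\infty(\T^n_J)\rtimes\Gamma)\cong HP_\bullet(C^\infty(\T^n)\rtimes\Gamma).
\]
The right side is the cyclic homology of an \'etale groupoid, for which see \cite{BN}. Theorem \ref{thm:L1} gives
\[
K_\bullet(\ell^1(\Gamma,C(\T^n_J)))\cong K_\bullet(\ell^1(\Gamma,C(\T^n))).
\]
For $n=2$ this covers every subgroup of $SL_2(\Z)$, and in particular the cyclic groups of orders $2,3,4,6$ treated in \cite{ELPW,TY}. It also covers Example \ref{ex:torus} in every dimension.

\subsection{Theta deformations}
For compact Lie groups, cyclic homology is usually computed with functions that are smooth on the group. Our proof adapts to this setting.

\begin{cor}\label{cor:Lie}
Let $G$ be a compact Lie group and $A$ a smooth system on which $G$ acts smoothly. Then $HP_\bullet(C^\infty(G,A_J))\cong HP_\bullet(C^\infty(G,A))$.
\end{cor}
\begin{proof}
Let $f,f'\in C^k(G,A)$ with $k\geq1$. In $f*f'$, we can put $k$ left invariant derivatives on $f'$, and then one more on $f$ and $\beta$ after a change of variable. So $f*f'$ is of class $C^{k+1}$. By Lemma \ref{lem:square}, all the inclusions $C^{k}(G,A)\to C^1(G,A)$ are $kk$-equivalences.

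Fix $k$ so large that the Peter--Weyl expansion of a $C^k$ function converges absolutely in $C^1$. For any Banach algebra $D$, this expansion defines a continuous map
\begin{equation}\label{eq:PW}
C^k(G,A\hot D)\to C^1(G,A)\hot D .
\end{equation}
It is the identity on the dense subalgebra $C^\infty(G,A)\otimes D$, so it is a homomorphism.

Now carry out Step II with $C^k(G,\cdot)$ as the crossed product, and with the $G$-smooth vectors in place of $\cE^m$. The symbols $\tilde a,d,h,\Pi$ are $G$-smooth. The generators of $U$ have polynomial symbols of degree at most $2$. So once $M$ is increased by $2k$, formula \eqref{eq:untwist} maps into $C^k(G,A\hot\cL^1)$. Composing with \eqref{eq:PW}, we get a natural element of $kk(C^1(G,A_J),C^1(G,A))$ that equals $1$ for trivial $\alpha$. By \eqref{eq:PW} with $D=\cZ$ and Lemma \ref{lem:homotopy}, the two evaluations $C^1(G,\mathbf A)\to C^1(G,A)$ agree in $kk$. Step III then shows that this element is invertible.

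Finally, the periodic cyclic complex of $C^\infty(G,A)$ is the projective limit of those of the $C^k(G,A)$. These are complexes of Fr\'echet spaces, and the transition maps are quasi-isomorphisms with dense range. By the Mittag-Leffler theorem and the Milnor sequence, $HP_\bullet(C^\infty(G,A))\cong HP_\bullet(C^1(G,A))$. The same holds for $A_J$.
\end{proof}

Let $\T^n\rtimes G$ act smoothly on a closed manifold $X$, where $G$ is a compact Lie group preserving $J$. Let $X_J$ be the Connes--Landi deformation \cite{CL}. Combining Corollary \ref{cor:Lie} with the theorem of Brylinski and Block for the undeformed algebra (see \cite{Br,BG}), we obtain
\[
HP_\bullet\big(C^\infty(G,C^\infty(X_J))\big)\cong K_G^\bullet(X)\otimes_{R(G)}C^\infty(G)^G,
\]
where $C^\infty(G)^G$ denotes the smooth class functions. For $S^4_\theta$, one may take for $G$ any closed subgroup of the group $\T^2\rtimes\Z_2$ generated by the rotations and the reflection considered in \cite{TY}.

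\subsection{Full crossed products}\label{sec:full}
We show that the enveloping $C^*$-algebras in Theorem \ref{thm:L1} can have different $K$-theory. Let $n=2m\geq4$, let $J$ be the standard symplectic matrix, and let $G=Sp_{2m}(\R)$. Let $N=\R^n\times\R$ be the Heisenberg group with product $(k,s)(l,t)=(k+l,\,s+t-k\cdot Jl)$, on which $G$ acts by $k\mapsto g^{-t}k$. Then $C^*(N)$ is a $C_0(\R)$-algebra. Its fibre at $\hbar$ is the twisted group algebra of $\R^n$ with
\[
u_ku_l=e^{-2\pi i\hbar\,k\cdot Jl}u_{k+l}.
\]
Let $A$ be the restriction of $C^*(N)$ to $[0,1)$, with $\alpha_x(u_k)=e^{2\pi ix\cdot k}u_k$. Then \eqref{eq:action} holds.

By \eqref{eq:star}, deformation multiplies the cocycle by $e^{-2\pi ik\cdot Jl}$. So $A_J$ is the restriction of $C^*(N)$ to $[1,2)$. The dilations of $N$ commute with $G$, and they identify this restriction with the cone $C_0([1,2))\otimes\mathcal K$, where $G$ acts on the second factor only. Thus $K_\bullet(A_J\rtimes_{\max}G)=0$.

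On the other hand, $N\rtimes G$ is a perfect central extension of $\R^n\rtimes G$, so it has property (T) \cite[\S\S1.5, 1.7]{BHV}. Its Kazhdan projection in $C^*(N)\rtimes_{\max}G$ is fixed by the centre of $N$, and hence is supported at $\hbar=0$. It therefore defines a projection in $A\rtimes_{\max}G$. The trivial representation of $N\rtimes G$ gives a character of $A\rtimes_{\max}G$ that sends this projection to $1$. Consequently
\[
K_0(A\rtimes_{\max}G)\neq0=K_0(A_J\rtimes_{\max}G).
\]

\begin{remark}\label{rem:red}
The Kazhdan projection vanishes in the reduced crossed product, so this example says nothing about the reduced case. By \eqref{eq:gamma}, the reduced crossed products of $A$ and $A_J$ have the same $K$-theory whenever $\gamma_\rho$ acts as the identity on both. We do not know whether they always do.
\end{remark}

\end{document}
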